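\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathsf{op}}
\newcommand{\perf}{\mathcal D^{\mathsf{dg}}_{\mathsf{perf}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\SmProj}{SmProj}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\KMM}{KMM}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Hmo}{Hmo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
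\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\newcommand{\Orb}{\Chow_\bbQ\!/_{\!-\otimes\bbQ(1)}}

\begin{document}

\title[Motives without Riemann--Roch]
{From Chow motives to non-commutative motives without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kontsevich and Tabuada that
Chow motives modulo Tate twists embed into non-commutative motives. It uses
neither the Grothendieck--Riemann--Roch theorem nor Todd classes. Their place
is taken by a short consequence of Noether normalization: every operator on
rational Chow groups which commutes with pull-backs and external products is
a correspondence.
\end{abstract}

\maketitle

\section{Introduction}
A smooth projective variety $X$ over a field $k$ has two motives. The first is
Grothendieck's Chow motive $M(X)\in\Chow_\bbQ$, which is built from algebraic
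cycles. The second is obtained by applying the universal localizing invariant
$U:\Hmo\to\Mot$ to the dg category $\perf(X)$ of perfect complexes. It lies
in Kontsevich's category $\KMM$, which is built from $K$-theory; the
definitions are recalled in \S\ref{sec:motives}. Kontsevich observed in
\cite[\S4.1.3]{Kon} that, rationally, the two constructions agree up to Tate
twists. Tabuada \cite[Thm.~1.1]{Tab} established this in the following form.

\begin{theorem}[Kontsevich, Tabuada]\label{thm:main}
Over any field $k$, the diagram
\begin{equation}\label{eq:main}
\xymatrix@C=4em@R=1.5em{
\SmProj^\op \ar[r]^-{\perf(-)} \ar[d]_M & \Hmo \ar[d]^U \\
\Chow_\bbQ \ar[d]_\pi & \Mot \ar[d]^{(-)^\natural_\bbQ} \\
\Orb \ar@{-->}[r]_-R & \KMM_\bbQ^\natural\subset\Mot_\bbQ^\natural
}
\end{equation}
can be completed to a commutative one by a functor $R$, with values in
$\KMM_\bbQ^\natural$, which is fully faithful, $\bbQ$-linear, additive and
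symmetric monoidal.
\end{theorem}

The difficulty is that composition in both categories is given by a
push-forward, and the Chern character does not commute with push-forwards.
The proof in \cite{Tab} passes through the categories of Manin \cite{Manin}
and Gillet--Soul\'e \cite{GS}, and compares these by the
Grothendieck--Riemann--Roch theorem. The related comparisons in
\cite{Orlov,Yus,Mat} rest on the same theorem. Its proofs, including the
streamlined one of Panin and Navarro \cite{Panin,Nav}, factor a morphism into
a closed immersion and a projection, deform the immersion to its normal cone,
compute on projective bundles, and twist by the Todd class.

\medbreak
\noindent\textbf{Question:} \textit{Can the two categories be compared
without comparing their push-forwards?}
\medbreak

We show that they can. Chow correspondences admit a description which
mentions only pull-backs and products (Theorem~\ref{thm:op}), and the Chern
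character preserves both. A morphism of non-commutative motives therefore
determines a correspondence, and compatibility with composition and tensor
products is automatic. The description itself follows in half a page from a
finite map $X\to\bbP^d$. We also prove directly that the Chern character is
bijective (Proposition~\ref{prop:ch}), since this is usually deduced from
Riemann--Roch. Thus no form of Riemann--Roch enters, and neither do the two
intermediate categories.

Several ideas are borrowed. Testing a correspondence on all products
$T\times X$ is Manin's identity principle \cite{Manin}, which is the
uniqueness half of Theorem~\ref{thm:op}. That pull-backs control push-forwards
is the theme of Panin's lemma \cite{Panin}; Navarro's version \cite{Nav} also
exploits the diagonal of $\bbP^d$. Splitting a finite cover into graphs over
its normal closure is a classical device, used for instance to construct
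transfers in \cite{SV}. The cycle \eqref{eq:z} below was suggested by the work
of O'Grady and Voisin on modified diagonals; see \cite{Voisin}. I have not
found the existence half of Theorem~\ref{thm:op}, or this route to
Theorem~\ref{thm:main}, in the literature.

\section{Correspondences and operators}\label{sec:op}
Objects of $\SmProj$ need not be connected. We write $A(X)$ for the Chow ring
of $X$ with rational coefficients, and use its basic calculus
\cite[Ch.~1, 8 and \S16.1]{Fulton}. A class is {\em supported} on a closed
subset $Z$ if it is represented by a cycle on $Z$, or equivalently if it
vanishes on $X\setminus Z$ \cite[Prop.~1.8]{Fulton}. A pull-back is supported
on the preimage of the support, and a product on the intersection of the
supports.

An {\em operator} from $X$ to $Y$ is a family of $\bbQ$-linear maps
$$\phi_T:A(T\times X)\too A(T\times Y),\qquad T\in\SmProj,$$
such that, for all $a\in A(T\times X)$:
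\begin{itemize}
\item[(a)] $\phi_{T'}((g\times\id)^*a)=(g\times\id)^*\phi_T(a)$ for every
morphism $g:T'\to T$;
\item[(b)] $\phi_{W\times T}(w\times a)=w\times\phi_T(a)$ for every
$W\in\SmProj$ and $w\in A(W)$.
\end{itemize}
Taking $W=T$ and pulling back along the diagonal of $T$, we see that $\phi_T$
is $A(T)$-linear. By base change and the projection formula, a correspondence
$c\in A(X\times Y)$ defines an operator
$$c_T(a):=c\circ a=(\pr_{TY})_*(\pr_{TX}^*a\cdot\pr_{XY}^*c).$$
It satisfies $c_X([\Delta_X])=c$, where $\Delta_X\subset X\times X$ is the
diagonal.

\begin{theorem}\label{thm:op}
Every operator $\phi$ from $X$ to $Y$ is defined by a unique correspondence,
namely $\phi_X([\Delta_X])$.
\end{theorem}

\section{The Chern character}\label{sec:ch}
Let $K(X):=K_0(X)\otimes\bbQ$. As $X$ is smooth, this group may be formed with
vector bundles, coherent sheaves or perfect complexes. The Chern character
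$\ch:K(X)\to A(X)$ is a ring homomorphism which sends a line bundle $L$ to
$e^{c_1(L)}$. It commutes with pull-backs, including restriction to open
subsets and extension of the base field \cite[\S15.1]{Fulton}. We need two
further facts, both classical (cf.\ \cite[Ex.~15.2.16]{Fulton}).

\begin{proposition}\label{prop:ch}
Let $X\in\SmProj$.
\begin{itemize}
\item[(i)] The map $\ch:K(X)\to A(X)$ is bijective.
\item[(ii)] There is a unit $u\in A(X)$ with
$\ch[\cO_{\Delta_X}]=(u\times1)\cdot[\Delta_X]$.
\end{itemize}
\end{proposition}

Theorem~\ref{thm:op} and Proposition~\ref{prop:ch} are proved in
\S\ref{sec:rest}, independently of each other and of the theory of motives.

\section{Categories of motives}\label{sec:motives}
We write $(-)_\bbQ$ for tensoring all groups of morphisms with $\bbQ$,
$(-)^\natural$ for idempotent completion, and $\one$ for the tensor unit.

\subsection{Chow motives and their orbit category}{(consult \cite{Scholl})}
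A Chow motive is a triple $(X,p,m)$, with $p\in A(X\times X)$ an idempotent
correspondence of degree zero and $m$ an integer. The morphisms to $(Y,q,n)$
are the elements of $q\circ A(X\times Y)\circ p$ of degree $n-m$. One sets
$M(X)=(X,\id,0)$ and $\bbQ(1)=(\Spec k,\id,1)$.

The orbit category $\Orb$ has the same objects, and its morphisms are obtained
by summing over all Tate twists of the target. They therefore form the whole
of $q\circ A(X\times Y)\circ p$, with the usual composition and tensor product
of correspondences. The functor $\pi$ is the evident inclusion. Let $\cC$ be
the full subcategory of the objects $\pi M(X)$; its groups of morphisms are
the $A(X\times Y)$. By the description just given, we have a fully faithful,
$\bbQ$-linear, symmetric monoidal functor
\begin{equation}\label{eq:iota}
\iota:\Orb\too\cC^\natural,\qquad (X,p,m)\mapsto(\pi M(X),p).
\end{equation}
In terms of operators, the structure of $\cC$ reads
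\begin{equation}\label{eq:rulesC}
(c'\circ c)_T=c'_T\circ c_T,\qquad \pi M(f)_T=(\id_T\times f)^*,\qquad
(\id_Z\otimes c)_T=c_{T\times Z}.
\end{equation}

\subsection{Non-commutative motives}{(consult \cite{CT2})}
Here $\Hmo$ is the homotopy category of dg categories over $k$ with respect to
derived Morita equivalences, and $U:\Hmo\to\Mot$ is the universal localizing
invariant. The category $\KMM$ is the thick subcategory of $\Mot$ generated by
the $U(\cA)$ with $\cA$ smooth and proper. We use two foundational facts,
which also underlie \cite{Tab} and do not involve algebraic cycles.
\begin{itemize}
\item[(N1)] The functor $U$ is symmetric monoidal \cite{CT2}, and
$\Hom(\one,U(\cA))\simeq K_0(\cA)$ \cite{CT1}. A perfect $\cA$-module $P$ is a
morphism $k\to\cA$ in $\Hmo$, and $U(P)$ corresponds to $[P]$.
\item[(N2)] The dg categories $\perf(X)$ are smooth and proper
\cite[Ex.~4.5]{CT2}. The external product
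$\boxtimes:\perf(X)\otimes\perf(Y)\to\perf(X\times Y)$ is invertible in
$\Hmo$, and makes $\perf(-)$ symmetric monoidal \cite[Thm.~1.2]{BFN}.
\end{itemize}
Hence $NC(X):=U(\perf(X))_\bbQ$ defines a symmetric monoidal functor
$NC:\SmProj^\op\to\KMM_\bbQ$, along which we identify $NC(X)\otimes NC(Y)$
with $NC(X\times Y)$. Moreover $\Hom(\one,NC(X))=K(X)$. Under this
identification, composition with $NC(f)$ is $f^*$ and the tensor product is
$\boxtimes$.

Given $\alpha:NC(X)\to NC(Y)$, composition with $\id_{NC(T)}\otimes\alpha$
yields maps
$$\alpha_T:K(T\times X)\too K(T\times Y).$$
Because $\otimes$ is a bifunctor, these maps satisfy the analogues of (a) and
(b), and
\begin{equation}\label{eq:rulesN}
(\beta\circ\alpha)_T=\beta_T\circ\alpha_T,\qquad
NC(f)_T=(\id_T\times f)^*,\qquad
(\id_Z\otimes\alpha)_T=\alpha_{T\times Z}.
\end{equation}
The next lemma is the well-known self-duality of $\perf(X)$; cf.\ \cite{BFN}.

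\begin{lemma}\label{lem:dual}
The map $\alpha\mapsto\alpha_X[\cO_{\Delta_X}]$ is a bijection from
$\Hom(NC(X),NC(Y))$ onto $K(X\times Y)$.
\end{lemma}
\begin{proof}
Regard $\cO_{\Delta_X}$ and $\mathbf R\Gamma(X,\mathbf L\Delta^*-)$ as
morphisms $k\to\perf(X\times X)$ and $\perf(X\times X)\to k$ in $\Hmo$. By the
K\"unneth and projection formulas, both zig-zag composites are
$E\mapsto\mathbf R\pr_{2*}(\pr_1^*E\otimes^{\mathbf L}\cO_{\Delta_X})\simeq E$.
So $\perf(X)$ is its own dual, with coevaluation $\cO_{\Delta_X}$. The same
then holds for $NC(X)$, and our map is the adjunction bijection
$\Hom(N,N')\simeq\Hom(\one,N^\vee\otimes N')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $\alpha:NC(X)\to NC(Y)$. The Chern character is a ring isomorphism
commuting with pull-backs, so the maps $\ch\circ\,\alpha_T\circ\ch^{-1}$ form
an operator. By Theorem~\ref{thm:op}, there is a unique
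$\rho(\alpha)\in A(X\times Y)$ such that
\begin{equation}\label{eq:rho}
\ch\circ\,\alpha_T=\rho(\alpha)_T\circ\ch\qquad\text{for all }T.
\end{equation}
Uniqueness shows that $\rho$ is $\bbQ$-linear. Together with
\eqref{eq:rulesC} and \eqref{eq:rulesN}, it also gives
$$\rho(\beta\circ\alpha)=\rho(\beta)\circ\rho(\alpha),\qquad
\rho(NC(f))=\pi M(f),\qquad
\rho(\id_Z\otimes\alpha)=\id_Z\otimes\rho(\alpha).$$
The identities and the associativity, unit and symmetry constraints come on
both sides from morphisms of varieties, so $\rho$ preserves them. Conjugating
the third equality by the symmetry, we get
$\rho(\alpha\otimes\id_Z)=\rho(\alpha)\otimes\id_Z$. Hence $\rho$ preserves
all tensor products.

Now evaluate \eqref{eq:rho} at $[\cO_{\Delta_X}]$. By
Proposition~\ref{prop:ch}(ii) and $A(X)$-linearity,
\begin{equation}\label{eq:formula}
\ch(\alpha_X[\cO_{\Delta_X}])
=\rho(\alpha)_X\big((u\times1)\cdot[\Delta_X]\big)
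=(u\times1)\cdot\rho(\alpha).
\end{equation}
The left-hand side is a bijective function of $\alpha$, by
Lemma~\ref{lem:dual} and Proposition~\ref{prop:ch}(i). Since $u$ is a unit,
$\rho$ is bijective.

Thus $\rho^{-1}$ is a fully faithful, $\bbQ$-linear, symmetric monoidal
functor $\cC\to\KMM_\bbQ$ which carries $\pi M$ to $NC$. These properties pass
to idempotent completions. Composing with \eqref{eq:iota}, we obtain
$$R:=(\rho^{-1})^\natural\circ\iota,\qquad
R(X,p,m)=(NC(X),\rho^{-1}(p)).$$
This functor is additive because it is $\bbQ$-linear, and it makes
\eqref{eq:main} commute. \qed

\begin{remark}
The value of $u$ plays no role. Riemann--Roch would identify it with
$\Td(X)^{-1}$, and \eqref{eq:formula} then shows that $R$ is isomorphic to the
functor of \cite{Tab}. The latter puts the Todd class on the target instead of
the source, which amounts to conjugating by the correspondences
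$\Delta_*\Td(X)$. The idea of reading the Todd class off the diagonal is
familiar; see for example \cite{Mar}.
\end{remark}

\section{Remaining proofs}\label{sec:rest}

\subsection*{Theorem~\ref{thm:op}}
Uniqueness follows from $c_X([\Delta_X])=c$. For existence, subtract from
$\phi$ the operator defined by $\phi_X([\Delta_X])$. We may then assume that
$\phi_X([\Delta_X])=0$, and must show that $\phi=0$. By (a), the restriction
of $\phi$ to a connected component of $X$ satisfies the same hypothesis. So we
may assume $X$ connected, of dimension $d$.

\smallskip
{\em Step 1: $\phi$ kills all classes supported on graphs.}
Let $g:V\to X$ be a morphism in $\SmProj$. Its graph
$\Gamma_g\subset V\times X$ projects isomorphically onto $V$, so a class
supported on it has the form
$$(v\times1)\cdot[\Gamma_g]=(v\times1)\cdot(g\times\id)^*[\Delta_X],
\qquad v\in A(V).$$
By (a) and $A(V)$-linearity, $\phi_V$ kills this class. By additivity, it
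kills every class supported on a finite union of graphs.

\smallskip
{\em Step 2: a sum of external products supported on graphs.}
By Noether normalization there is a finite surjective map $f:X\to\bbP^d$. Let
$h$ be the hyperplane class and $\ell:=f^*h$. Let $x_1,\dots,x_n$ be all the
points of $X$ over a geometric generic point of $\bbP^d$, and let
$S\subset X^n$ be the reduced closure of the image of
$\xi:=(x_1,\dots,x_n)$. The maps $f\circ\pr_i$ agree on $S$, and make it an
integral scheme, finite and surjective over $\bbP^d$. Since
$[\Delta_{\bbP^d}]=\sum_j h^{d-j}\times h^j$, we have in $A(X^n\times X)$
\begin{equation}\label{eq:z}
z:=[S\times X]\cdot\big((f\circ\pr_1)\times f\big)^*[\Delta_{\bbP^d}]
=\sum_{j=0}^d s_j\times\ell^j,\qquad s_j:=[S]\cdot\pr_1^*\ell^{d-j}.
\end{equation}
The class $s_j$ has dimension $j$, and $\deg s_0=\deg(S/\bbP^d)>0$.

The class $z$ has dimension $d$ and is supported on $S\times_{\bbP^d}X$, which
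is finite over $S$. A $d$-dimensional subvariety of $S\times_{\bbP^d}X$ maps
onto $S$. It therefore contains one of the geometric points $(\xi,x_i)$, and
so it is the graph of $\pr_i|_S$. Hence $z$ is supported on the union of the
graphs of the projections $\pr_i:X^n\to X$.

\smallskip
{\em Step 3.} Let $a\in A(T\times X)$. The product of the pull-backs of $z$
and $a$ to $X^n\times T\times X$ is $\sum_j s_j\times(\ell^j\cdot a)$. It is
supported on the graphs of the $n$ projections $X^n\times T\to X$. By Step~1
and (b),
$$\sum_{j=0}^d s_j\times\phi_T(\ell^j\cdot a)=0
\qquad\text{in }A(X^n\times T\times Y).$$
Push this forward to $T\times Y$. The terms with $j>0$ vanish for dimension
reasons, leaving $\deg(s_0)\,\phi_T(a)=0$. Thus $\phi=0$. \qed

\subsection*{Proposition~\ref{prop:ch}}
Let $Z\subset X$ be an integral closed subscheme. The class $\ch[\cO_Z]$
vanishes on $X\setminus Z$, so
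$$\ch[\cO_Z]=\lambda_Z[Z]+(\text{a cycle on $Z$ of smaller dimension}).$$
The rational number $\lambda_Z$ is well defined, because a non-zero effective
cycle has positive degree in a projective embedding. We first show that
$\lambda_Z=1$.

Let $F_r\subset K(X)$ be spanned by the coherent sheaves with support of
dimension $\le r$. By d\'evissage, it is spanned by the $[\cO_Z]$ with
$\dim Z\le r$. Moreover, if $W$ is a closed subscheme of pure dimension $r$
with cycle $[W]=\sum n_i[W_i]$, then $[\cO_W]\equiv\sum n_i[\cO_{W_i}]$ modulo
$F_{r-1}$. Consequently
\begin{equation}\label{eq:lead}
\ch[\cO_W]=\sum n_i\lambda_{W_i}[W_i]+(\text{terms of dimension}<r).
\end{equation}
Applying this to $W=Z_{\bar k}\subset X_{\bar k}$ reduces the claim to the
case where $k$ is algebraically closed. We may also take $X$ connected.

Let $\lambda$ be the number attached to $\Delta_X\subset X\times X$. For a
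closed point $x$, the slice $\{x\}\times X$ is transverse to $\Delta_X$.
Restricting $\ch[\cO_{\Delta_X}]$ to it gives $\ch[\cO_x]=\lambda[x]$, so
$\lambda_x=\lambda$. If $\dim Z>0$, choose a hyperplane $H\not\supset Z$ and
put $W=Z\cap H$, which is not empty. Then
$[\cO_W]=(1-[\cO(-H)])\cdot[\cO_Z]$, so the leading term of $\ch[\cO_W]$ is
$\lambda_Z[W]$. By \eqref{eq:lead} and induction on the dimension, it is also
$\lambda[W]$. Hence $\lambda_Z=\lambda$ for all $Z$. Taking $Z=X$ gives
$\lambda=1$, as claimed.

We return to arbitrary $k$ and $X$. The assignment $[Z]\mapsto[\cO_Z]$ defines
a surjection $A_r(X)\to F_r/F_{r-1}$, where $A_r$ denotes classes of dimension
$r$. Indeed, it respects rational equivalence, because the fibres over $0$ and
$\infty$ of a subvariety of $X\times\bbP^1$ dominating $\bbP^1$ have the same
class in $K(X)$; cf.\ \cite[Ex.~15.1.5]{Fulton}. By the claim, the map
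$F_r/F_{r-1}\to A_r(X)$ induced by $\ch$ is a left inverse of this surjection,
and so is bijective. The filtration is finite, so (i) follows.

Finally, $\ch[\cO_{\Delta_X}]$ is supported on $\Delta_X$, and hence equals
$(u\times1)\cdot[\Delta_X]$ for some $u\in A(X)$. The claim, applied to the
components of $\Delta_X$, shows that $u-1$ has only terms of positive
codimension. So $u$ is a unit, which proves (ii). \qed

\end{document}
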